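\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\DD{\mathbb{D}}
\def\ph{\varphi}
\def\ga{\gamma}
\def\de{\delta}
\def\dtv{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Breuer-Major bounds and Parseval's identity]{Berry-Esseen bounds in the Breuer-Major CLT from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the total variation bounds of Nourdin, Peccati and Yang in the Breuer-Major theorem, for a function $\ph$ with one derivative in $L^4$. Apart from Stein's lemma, the proof uses little more than Parseval's identity and integration by parts for polynomials. The constants are explicit and depend only on $\ph$. They differ from the constant printed in the original statement, which we show by an example to be incorrect.

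\medskip
\noindent{\bf Keywords:} Breuer-Major theorem, total variation distance, Stein's method, negative Sobolev norms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

Consider a stationary sequence $(X_k)_{k\in\ZZ}$ of jointly Gaussian $N(0,1)$ variables, and put $\rho(k)=\EE[X_0X_k]$. Write $\ga$ for the law of $X_0$ and $\norm{\cdot}_q$ for the norm of $L^q(\ga)$. A centered function $\ph\in L^2(\ga)$ has a Hermite expansion $\ph=\sum_{q\ge1}a_qH_q$, and the first index $d$ with $a_d\ne0$ is its {\it Hermite rank}. We are interested in
\[
F_n=\frac1{\sqrt n}\sum_{k=1}^n\ph(X_k),\qquad \sigma_n^2=\Var(F_n),\qquad V_n=\frac{F_n}{\sigma_n},
\]
where $\sigma_n>0$ is assumed whenever $V_n$ appears.

\begin{theorem}[Breuer and Major \cite{BM}]
If $\sum_{k\in\ZZ}|\rho(k)|^d<\infty$, then $\sigma_n^2$ has a finite limit $\sigma^2$, and $F_n$ converges in law to $N(0,\sigma^2)$.
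\end{theorem}

Convergence in the total variation distance $\dtv$ needs some smoothness, since $F_n$ is discrete when $\ph$ is a step function. Nourdin, Peccati and Yang \cite[Theorem 2]{NPY} found rates for $\ph$ in the Sobolev space $\DD^{1,4}$, which consists of the locally absolutely continuous functions such that
\[
M(\ph):=\max\big(\norm{\ph}_4,\norm{\ph'}_4\big)<\infty .
\]
Their rate improves when $\ph$ is {\it $2$-sparse}, that is, when $a_qa_{q+1}=0$ for all $q$. Even functions are an example. The purpose of this note is to give an elementary proof of their theorem, in the following form.

\begin{theorem}\label{t:main}
Let $\ph\in\DD^{1,4}$ be centered, and let $n\ge1$.
\begin{enumerate}
\item[(i)] One has
\begin{equation}\label{e:1}
\dtv(V_n,N(0,1))\le\frac{30\,M(\ph)^2}{\sigma_n^2}\,n^{-\frac12}\Big(\sum_{|k|<n}|\rho(k)|\Big)^{\frac32}.
\end{equation}
\item[(ii)] If $\ph$ is $2$-sparse, or merely if $a_1a_2=0$, then for every $b\in[1,2]$,
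\begin{multline}\label{e:2}
\dtv(V_n,N(0,1))\\
\le\frac{135\,M(\ph)^2}{\sigma_n^2}\,n^{-(\frac1b-\frac12)}\Big(\sum_{|k|<n}\rho(k)^2\Big)^{\frac12}\Big(\sum_{|k|<n}|\rho(k)|^b\Big)^{\frac1b}.
\end{multline}
\end{enumerate}
\end{theorem}

This covers every $\ph$, $\rho$, $n$ and $b$ allowed in \cite{NPY}, with the same dependence on $\rho$, $n$ and $b$. Part (ii) also applies to all functions of Hermite rank at least $2$. The value of the constant is different. In \cite{NPY}, the numerator in both bounds is $4C(\ph)$, where
\begin{equation}\label{e:C}
C(\ph)=\norm{\ph'}_4\norm{\ph_1}_4,\qquad \ph_1:=\sum_{q\ge1}a_qH_{q-1}.
\end{equation}
We do not prove the bounds with that value, because they are then false.

\begin{proposition}\label{p:counter}
There is no absolute constant $K$ such that \eqref{e:1} holds with numerator $KC(\ph)$ for all $\rho$, all $n$ and all even centered $\ph\in\DD^{1,4}$. The same is true of \eqref{e:2}, for each $b\in[1,2)$.
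\end{proposition}

The obstruction comes from correlations close to $\pm1$. When these are excluded, our argument also gives bounds in terms of $C(\ph)$; see Remark \ref{r:kappa}.

\subsection{Discussion}

The Malliavin-Stein method \cite{NP09,NPbook} reduces Theorem \ref{t:main} to a bound on the variance of
\begin{equation}\label{e:T}
T=\sum_{k,\ell=1}^n\rho(k-\ell)\,\ph'(X_k)\,\ph_1(X_\ell).
\end{equation}
Applying the Poincar\'e inequality to $T$, in the spirit of \cite{Ch,NPR}, costs further derivatives of $\ph$. This is the route of Nualart and Zhou \cite{NZ}. Kuzgun and Nualart \cite{KN} compute the variance by chaos expansions, assuming that $\sum_q|a_q|H_q\in\DD^{1,4}$. Angst, Dalmao and Poly \cite{ADP} need only $\ph'\in L^2(\ga)$, but obtain no rate.

The proof in \cite{NPY} expands $\Var(T)$ as a sum over four indices. It then uses a Gebelein inequality for Gaussian subspaces, a consequence of Meyer's inequalities, the product formula for multiple integrals, and Young's convolution inequality. Its evaluation of the maximal correlation in Gebelein's inequality is incorrect, as we explain in Section \ref{s:const}.

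The work closest to ours is that of Nourdin, Nualart and Peccati \cite{NNP}. For $\ph\in\DD^{1,4}$ of Hermite rank $2$, they obtain a rate that improves on \eqref{e:2} when $\rho\in\ell^2\setminus\ell^1$, and that we do not recover. They regularize $\ph$, treat the first chaos of $T$ separately, and use the Leibniz rule under the inverse Ornstein-Uhlenbeck operator to move derivatives from one factor of a product to the other. These three ideas appear below as well. Their implementation relies on Meyer's inequalities, the multiplier theorem, an $L^p$ version of Gebelein's inequality, and inequalities of Brascamp-Lieb type.

Our proof needs none of the inequalities named in the last two paragraphs, nor the multiplier theorem or the product formula. Two choices make this possible. First, we write the variance {\it exactly} as a weak norm of a derivative, in a scale of Hilbert norms along which differentiation is a contraction. Second, we fix the lag $\ell-k$ in \eqref{e:T} before taking the variance, so that no sum over four indices occurs.

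\medskip

Section \ref{s:prelim} sets up the tools and Section \ref{s:proof} proves Theorem \ref{t:main}. Section \ref{s:const}, which is not needed for that proof, deals with the constant $C(\ph)$.

\section{Preliminaries}\label{s:prelim}

We fix $n$ and abbreviate $M=M(\ph)$ and $R_b=\sum_{|k|<n}|\rho(k)|^b$. {\it Until the last step of Section \ref{s:proof}, $\ph$ is a centered polynomial.}

\subsection{Gaussian calculus}

We may assume that $X_k=\langle Z,e_k\rangle$ for $1\le k\le n$, where $Z$ is a standard Gaussian vector in $\RR^n$ and the unit vectors $e_k$ satisfy $\langle e_k,e_\ell\rangle=\rho(k-\ell)$. For functions of $Z$, we write $D$ for the gradient and $\partial_e$ for the derivative along $e\in\RR^n$. The Euclidean norm of a vector or tensor is $|\cdot|$.

In one variable, set $\de u=xu-u'$, so that $\int v\,\de u\,d\ga=\int v'u\,d\ga$ for polynomials $u,v$. We recall (see \cite[Chapters 1 and 2]{NPbook}) that
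\[
H_q'=qH_{q-1},\quad \de H_{q-1}=H_q,\quad \EE[H_p(X_k)H_q(X_\ell)]=q!\,\rho(k-\ell)^q\,\mathbf 1_{p=q}.
\]
In particular, $\ph=\de\ph_1$. The next estimates are known, with unspecified constants, from Meyer's inequalities \cite{NZ}. We obtain them as in the classical proof of Hardy's inequality.

\begin{lemma}\label{l:shift}
The norms $\norm{\ph_1}_4$, $\norm{\ph_1'}_4$ and $\norm{\ph_1''}_4$ are at most $5M$.
\end{lemma}

\begin{proof}
For a polynomial $u$, writing $u^3u'=\frac14(u^4)'$ gives
\[
\int(xu)^3\,\de u\,d\ga=\int\Big(x^4-\frac{x^4-3x^2}4\Big)u^4\,d\ga\ge\frac34\norm{xu}_4^4 .
\]
By H\"older's inequality $\norm{xu}_4\le\frac43\norm{\de u}_4$, and hence
\begin{equation}\label{e:hardy}
\norm{u'}_4\le\tfrac73\norm{\de u}_4 .
\end{equation}
Differentiating $\ph=\de\ph_1$ yields $\ph'=\ph_1+\de(\ph_1')$. Therefore
\[
\int\ph_1^3\,\ph'\,d\ga=\int\big(\ph_1^4+3\ph_1^2(\ph_1')^2\big)\,d\ga\ge\norm{\ph_1}_4^4,
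\]
so that $\norm{\ph_1}_4\le\norm{\ph'}_4\le M$. Now \eqref{e:hardy} gives $\norm{\ph_1'}_4\le\frac73\norm{\ph}_4\le\frac73M$ and $\norm{\ph_1''}_4\le\frac73\norm{\ph'-\ph_1}_4\le\frac{14}3M$.
\end{proof}

\subsection{Malliavin-Stein approach}

The distance $\dtv(U,V)$ is the supremum of $|\EE\psi(U)-\EE\psi(V)|$ over continuous $\psi:\RR\to[0,1]$. It is therefore lower semicontinuous under convergence in law. Stein's lemma \cite[Theorem 3.3.1]{NPbook}, applied to these test functions, states that
\[
\dtv(V,N(0,1))\le\sup_h\big|\EE[h'(V)-Vh(V)]\big|
\]
for integrable $V$, where $h$ runs over the bounded $C^1$ functions with $|h'|\le2$.

Since $\ph=\de\ph_1$, Gaussian integration by parts along $e_\ell$ gives
\[
\EE[\ph(X_\ell)h(V_n)]=\EE[\ph_1(X_\ell)\,h'(V_n)\,\partial_{e_\ell}V_n].
\]
Summing over $\ell$, we get $\EE[V_nh(V_n)]=\EE[h'(V_n)T]/(n\sigma_n^2)$, with $T$ as in \eqref{e:T}. The same computation with $h(x)=x$ shows that $\EE T=n\sigma_n^2$. Thus $\dtv(V_n,N(0,1))\le2\sqrt{\Var(T)}/(n\sigma_n^2)$.

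We now group the terms of $T$ by lag:
\[
T=\sum_{|m|<n}\rho(m)S_m,\qquad S_m=\sum_{k\in I_m}\ph'(X_k)\ph_1(X_{k+m}),
\]
where $I_m$ is the set of $k$ such that $k$ and $k+m$ lie in $\{1,\dots,n\}$. By the triangle inequality in $L^2$,
\begin{equation}\label{e:stein}
\dtv(V_n,N(0,1))\le\frac2{n\sigma_n^2}\sum_{|m|<n}|\rho(m)|\sqrt{\Var(S_m)}.
\end{equation}

\subsection{Parseval's identity}

Let $A$ be a polynomial in $Z$, with scalar or tensor values. For an integer $p\ge0$, define the Hilbert norm
\[
\norm{A}_{(p)}^2=\sum_{q\ge0}\frac{|\EE D^qA|^2}{(q+p)!}.
\]
This is a version of the Gaussian Sobolev norm of order $-p$, and it decreases as $p$ grows. The coefficient of $A$ on the multivariate Hermite polynomial $H_\alpha$ is $\EE[\partial^\alpha A]/\alpha!$ (Stroock's formula \cite{St}). Parseval's identity therefore reads
\[
\EE|A|^2=\sum_\alpha\frac{|\EE\,\partial^\alpha A|^2}{\alpha!}=\norm{A}_{(0)}^2 .
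\]
Moreover, a shift of the index $q$ gives
\[
\norm{A}_{(p)}^2=\frac{|\EE A|^2}{p!}+\norm{DA}_{(p+1)}^2 .
\]
For scalar $A$ and a unit vector $e$, it follows that
\begin{gather}
\Var(A)=\norm{DA}_{(1)}^2=|\EE DA|^2+\norm{D^2A}_{(2)}^2,\label{e:var}\\
\norm{\partial_eA}_{(p+1)}\le\norm{DA}_{(p+1)}\le\norm{A}_{(p)}.\label{e:contr}
\end{gather}

\section{Proof of the main result}\label{s:proof}

In the next two subsections the lag $m$ is fixed. For $k\in I_m$, we write
\[
A_k^{i,j}=\ph^{(1+i)}(X_k)\,\ph_1^{(j)}(X_{k+m}).
\]
Then $S_m=\sum_kA_k^{0,0}$, and
\begin{equation}\label{e:leibniz}
DA_k^{i,j}=A_k^{i+1,j}\,e_k+A_k^{i,j+1}\,e_{k+m}.
\end{equation}

\subsection{The first chaos}

The following lemma is needed only for part (ii).

\begin{lemma}\label{l:first}
If $a_1a_2=0$, then $|\EE DS_m|\le2M^2|\rho(m)|\sqrt{nR_1}$.
\end{lemma}

\begin{proof}
Expanding both factors in Hermite polynomials, we find
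\begin{align*}
\EE A_k^{1,0}&=\sum_{q\ge1}(q+1)!\,a_qa_{q+1}\,\rho(m)^{q-1},\\
\EE A_k^{0,1}&=\sum_{q\ge1}q\cdot q!\,a_qa_{q+1}\,\rho(m)^{q-1}.
\end{align*}
These numbers do not depend on $k$, and the terms with $q=1$ vanish. In absolute value, both are thus at most $|\rho(m)|$ times
\begin{equation}\label{e:gap}
\sum_{q\ge1}(q+1)!\,|a_qa_{q+1}|\le\norm{\ph}_2\norm{\ph'}_2\le M^2,
\end{equation}
where we used the Cauchy-Schwarz inequality. We conclude by \eqref{e:leibniz}, since $|\sum_ke_k|^2=|\sum_ke_{k+m}|^2\le nR_1$.
\end{proof}

\subsection{An upper bound at fixed lag}

\begin{proposition}\label{p:key}
For $p\in\{1,2\}$, one has $\norm{D^pS_m}_{(p)}\le3^p\cdot5M^2\sqrt{nR_p}$.
\end{proposition}

\begin{proof}
We first show by induction on $i$ that
\begin{equation}\label{e:claim}
\norm{A_k^{i,j}}_{(i)}\le2^i\cdot5M^2\qquad\text{whenever }i+j\le2 .
\end{equation}
For $i=0$ this follows from H\"older's inequality and Lemma \ref{l:shift}. Taking the inner product of \eqref{e:leibniz} with $e_k$ gives
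\[
A_k^{i+1,j}=\partial_{e_k}A_k^{i,j}-\rho(m)A_k^{i,j+1}.
\]
By \eqref{e:contr}, $\norm{A_k^{i+1,j}}_{(i+1)}\le\norm{A_k^{i,j}}_{(i)}+\norm{A_k^{i,j+1}}_{(i)}$, which completes the induction.

Next, by \eqref{e:leibniz}, $D^pS_m$ is the sum over $s\in\{0,1\}^p$ of
\[
B_s=\sum_{k\in I_m}A_k^{i,p-i}\;e_{k+s_1m}\otimes\dots\otimes e_{k+s_pm},
\]
where $i$ is the number of zeros in $s$. By stationarity, the tensors indexed by $k$ and $\ell$ in this sum have inner product $\rho(k-\ell)^p$. Since $i\le p$, \eqref{e:claim} and the Cauchy-Schwarz inequality give
\[
\norm{B_s}_{(p)}^2=\sum_{k,\ell\in I_m}\big\langle A_k^{i,p-i},A_\ell^{i,p-i}\big\rangle_{(p)}\,\rho(k-\ell)^p\le(2^i\cdot5M^2)^2\,nR_p .
\]
Finally, the weights $2^i$ add up to $3^p$ as $s$ runs over $\{0,1\}^p$.
\end{proof}

\subsection{End of the proof}\label{ss:end}

\noindent{\it Proof of (i) for polynomials.}
By \eqref{e:var} and Proposition \ref{p:key} with $p=1$, we have $\sqrt{\Var(S_m)}\le15M^2\sqrt{nR_1}$. Inserting this in \eqref{e:stein} gives \eqref{e:1}.

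\medskip

\noindent{\it Proof of (ii) for polynomials.}
By \eqref{e:var}, Lemma \ref{l:first} and Proposition \ref{p:key} with $p=2$,
\[
\sqrt{\Var(S_m)}\le2M^2|\rho(m)|\sqrt{nR_1}+45M^2\sqrt{nR_2}.
\]
Since $R_2\le R_1$, \eqref{e:stein} gives
\[
\dtv(V_n,N(0,1))\le\frac{M^2\big(4R_2\sqrt{R_1}+90R_1\sqrt{R_2}\big)}{\sigma_n^2\sqrt n}\le\frac{94M^2R_1\sqrt{R_2}}{\sigma_n^2\sqrt n}.
\]
By H\"older's inequality, $R_1\le(2n)^{1-1/b}R_b^{1/b}\le\sqrt2\,n^{1-1/b}R_b^{1/b}$. As $94\sqrt2<135$, this proves \eqref{e:2}.

\medskip

\noindent{\it The general case.}
Polynomials are dense in $\DD^{1,4}$ (see \cite[Section 1.5]{Nbook}). Given a centered $\ph\in\DD^{1,4}$, choose polynomials $P_j$ with $M(P_j-\ph)\to0$. After adding to $P_j$ a polynomial of degree at most $2$ that tends to zero, we may assume that its coefficients on $H_0,H_1,H_2$ are $0,a_1,a_2$. The relevant bound then holds for each $P_j$. As $j\to\infty$ with $n$ fixed, $M(P_j)\to M(\ph)$ and $n^{-1/2}\sum_{k=1}^nP_j(X_k)\to F_n$ in $L^2$. The bound passes to the limit by lower semicontinuity of $\dtv$. This proves Theorem \ref{t:main}. \qed

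\section{A remark on the constant}\label{s:const}

\begin{proof}[Proof of Proposition \ref{p:counter}]
Let $n=2\nu$ with $\nu$ odd. Take independent $N(0,1)$ variables $\xi,\eta,Y_1,\dots,Y_\nu$, extend $(Y_k)$ to $\ZZ$ with period $\nu$, and set
\[
X_k=\sqrt{1-\frac1n}\;Y_k+\frac{(-1)^k}{\sqrt n}\,\xi,\qquad \ph(x)=\cos(\sqrt n\,x)-e^{-n/2}.
\]
The function $\ph$ is even and centered. The sequence is stationary, with
\[
\rho(k)=\Big(1-\frac1n\Big)\mathbf 1_{k\in\nu\ZZ}+\frac{(-1)^k}n,
\]
so that $R_b\le R_1\le5$ for all $b\ge1$.

By Mehler's formula, $\EE H_{q-1}(tx+\sqrt{1-t^2}\,\eta)=t^{q-1}H_{q-1}(x)$. Since $\ph'=\sum_qqa_qH_{q-1}$, it follows that
\begin{align*}
\ph_1(x)&=\int_0^1\EE\,\ph'\big(tx+\sqrt{1-t^2}\,\eta\big)\,dt\\
&=-\sqrt n\int_0^1\sin(\sqrt n\,tx)\,e^{-n(1-t^2)/2}\,dt .
\end{align*}
Using $1-t^2\ge1-t$, we get $|\ph_1|\le2/\sqrt n$. As $|\ph'|\le\sqrt n$, this shows that $C(\ph)\le2$.

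Pairing the indices $k$ and $k+\nu$, which have opposite parities, gives
\[
F_n=\frac{2\cos\xi}{\sqrt n}\sum_{k=1}^\nu\cos\big(\sqrt{n-1}\,Y_k\big)-\sqrt n\,e^{-n/2}.
\]
The summands are i.i.d., bounded by $1$ and independent of $\xi$. Their mean is $e^{-(n-1)/2}$, and their variance tends to $\frac12$ as $\nu\to\infty$. Hence $\sigma_n^2\to\tau^2:=\EE\cos^2\xi>0$ and, by Lindeberg's theorem, $V_n$ converges in law to $\eta\cos(\xi)/\tau$. This limit is not $N(0,1)$, because its fourth moment is $3\,\EE[\cos^4\xi]/\tau^4>3$. Therefore
\[
\liminf_{\nu\to\infty}\dtv(V_n,N(0,1))>0 .
\]
With numerator $KC(\ph)$, however, the right-hand side of \eqref{e:1} tends to zero, and so does that of \eqref{e:2} when $b<2$.
\end{proof}

\begin{remark}
(1) The example locates the error in \cite[Section 3.2]{NPY}. There, the maximal correlation between two Gaussian pairs is equated with the largest absolute value of their four cross-correlations. For $1\le j<k\le\nu$, the cross-correlations of $(X_j,X_{j+\nu})$ and $(X_k,X_{k+\nu})$ are all $\pm1/n$. Yet the maximal correlation is $1$, because $\xi$ lies in the linear span of each pair.

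(2) Assuming that $\rho$ is summable does not help. For fixed $n$, replace $\rho(k)$ by the finitely supported covariance $\rho(k)(1-|k|/L)_+$. By lower semicontinuity, the bounds still fail when $L$ is large.
\end{remark}

\begin{remark}\label{r:kappa}
Suppose that $|\rho(k)|\le\kappa<1$ for $0<k<n$. Then \eqref{e:1} holds with numerator $4C(\ph)/\sqrt{1-\kappa^2}$ and, for $2$-sparse $\ph$, \eqref{e:2} holds with numerator $12C(\ph)/(1-\kappa^2)$.

To see this, let $\ph$ first be a polynomial. For $m\ne0$, let $(u,v)$ be the basis dual to $(e_k,e_{k+m})$ in their span. Then $|u|=|v|\le(1-\kappa^2)^{-1/2}$ and $A_k^{i,j}=\partial_u^i\partial_v^jA_k^{0,0}$. For $m=0$, we have $D^pS_0=\sum_k(\partial_{e_k}^pA_k^{0,0})\,e_k^{\otimes p}$. In both cases, \eqref{e:contr} and the bound $\norm{A_k^{0,0}}_{(0)}\le C(\ph)$ can be used instead of \eqref{e:claim}, and Proposition \ref{p:key} becomes
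\[
\norm{D^pS_m}_{(p)}\le2^p(1-\kappa^2)^{-p/2}\,C(\ph)\sqrt{nR_p}.
\]
One then argues as in Section \ref{ss:end}. In the approximation step, $C(P_j)\to C(\ph)$ by linearity of the shift and the inequality $\norm{\ph_1}_4\le\norm{\ph'}_4$. If $\ph$ is $2$-sparse, the sum in \eqref{e:gap} tends to zero along $(P_j)$, so the first chaos contributes nothing in the limit.
\end{remark}

\end{document}
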